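\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,algorithm}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\xin}{x_{\rm in}}
\DeclareMathOperator{\Prox}{Prox}
\DeclareMathOperator{\dom}{dom}
\setlist[enumerate]{leftmargin=20pt,itemsep=1pt,topsep=2pt}

\title{Optimal Parameter-Free Proximal Gradient Methods for\\
Stochastic Composite Nonconvex Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

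\begin{abstract}
We introduce {\sf AuPG}, an Audited Proximal Gradient method for minimizing a
smooth nonconvex loss plus any proximable regularizer. It accesses the loss
only through stochastic gradients and is given no problem constant. Let $L$ be
the smoothness constant, $\Delta$ the initial gap, and $\sigma^2$ the noise
variance. Up to explicit lower-order terms, {\sf AuPG} reaches expected
$\eps$-stationarity with $\OO(L\Delta\eps^{-2}+L\Delta\sigma^2\eps^{-4})$
evaluations. If the oracle is mean-squared smooth with constant $\bar L$, the
same output needs only
$\OO(\bar L\Delta\eps^{-2}+\bar L\Delta\sigma\eps^{-3})$. The hidden constants
are universal and these terms carry no logarithms, so they match the lower
bounds for methods that know every parameter. To our knowledge, this is new
even without a regularizer. The result improves the Lipschitz-free guarantees
of Yuan, which lose logarithmic factors and require bounded stochastic
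gradients and a convex or Lipschitz regularizer. The same algorithm attains
the optimal leading term
$L\Delta\sigma^{p/(p-1)}\eps^{-(3p-2)/(p-1)}$ when the noise has only a $p$th
moment, for an unknown $p\in(1,2]$. A variant for sums of $N$ functions has
leading term $\sqrt N\bar L\Delta\eps^{-2}$ and does not need bounded sublevel
sets.
\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:main}
\min_{x\in\mathbb R^n}F(x):=f(x)+h(x),\qquad
f(x)=\frac1N\sum_{i=1}^Nf_i(x)\quad\text{or}\quad f(x)=\E_\xi[f(x;\xi)],
\end{equation}
where $f$ is smooth and $h$ is proper and lower semicontinuous, with a
computable proximal map. Neither function has to be convex. Values of $f$ are
not available. The quality of a point is
$\RR(x):=\operatorname{dist}(0,\nabla f(x)+\partial h(x))$, where $\partial$ is
the limiting subdifferential.

\paragraph{From Lipschitz-Free Rates to Tuned Rates.}
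Let $h\equiv0$, and suppose that $L$, $\Delta$ and $\sigma$ are known. The best
guarantee on $\E\RR$ after $T$ stochastic gradients then has order
\begin{equation}\label{eq:tuned}
\Big(\frac{L\Delta}T\Big)^{1/2}+\Big(\frac{L\Delta\sigma^2}T\Big)^{1/4},
\qquad\text{or}\qquad
\Big(\frac{\bar L\Delta}T\Big)^{1/2}+\Big(\frac{\bar L\Delta\sigma}T\Big)^{1/3}
+\frac{\sigma}{\sqrt T}
\end{equation}
under mean-squared smoothness \cite{ghadimi,spider,arjevani}. The {\sf ALFPG}
methods of Yuan \cite{yuan} recover the dependence on $T$ and $\sigma$ for
composite problems without knowing $L$ or $\sigma$. They lose logarithmic
factors, require almost surely bounded stochastic gradients, and require $h$ to
be convex or Lipschitz on its domain. Even for $h\equiv0$, the parameter-free
methods known to us lose either logarithmic factors \cite{attia,khaled,zhao} or
the dependence on $L$ and $\Delta$ \cite{jiang26,marumo}. We show that neither
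loss is necessary in the leading terms.

\paragraph{Challenges in Adapting at Constant Cost.}
Trying all stepsizes on a grid costs a logarithmic factor. To avoid it, a run
with poor parameters must end about as quickly as a run with good ones, and it
must reveal whether the stepsize or the batch size was at fault. This has to be
done without function values and without concentration of the noise. Such a
diagnosis is sometimes wrong, and its errors must not build up over many runs.

\paragraph{Summary of Main Contributions.}
\begin{enumerate}
\item \textbf{Runs That Stop and Diagnose Themselves.}
We give a proximal routine whose expected length is controlled for
\emph{every} stepsize and batch size. An audit of one of its steps yields
either an approximately stationary point or an indication of which parameter
to change.
\item \textbf{Finite-Sum Guarantees.}
{\sf AuPG-FS} returns a certified $\eps$-stationary point. Its expected cost
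has the optimal leading term, and $F$ only needs to be bounded below
(Theorem~\ref{thm:fs}).
\item \textbf{Optimal Leading Terms for Expectation Problems.}
One output of {\sf AuPG} satisfies both bounds in \eqref{eq:tuned}, each under
its own assumptions, up to a universal constant and lower-order terms. This
holds for every proximable $h$ and extends to heavy-tailed noise with unknown
tail index (Theorem~\ref{thm:main} and Corollary~\ref{cor:free}).
\end{enumerate}

\begin{table}[t]
\centering\footnotesize
\caption{Leading terms of the stationarity bound after $T$ evaluations, for
methods that are not given $L$, $\Delta$ or $\sigma$. The notation
$\widetilde\OO$ hides logarithms, and $\widetilde\OO_*$ also hides problem
constants. CVX/LC means convex or Lipschitz on the domain.}
\label{tab}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{lllll}
\toprule
&$h$&Noise&Smooth $f$&Mean-squared smooth\\
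\midrule
{\sf ALFPG} \cite{yuan}&CVX/LC&bounded gradients&
$\widetilde\OO_*(T^{-\frac12}+\sigma^{\frac12}T^{-\frac14})$&
$\widetilde\OO_*(T^{-\frac12}+\sigma^{\frac13}T^{-\frac13})^{\,\rm a}$\\
Search \cite{attia,khaled}$^{\,\rm b}$&$0$&light tails&
$\widetilde\OO\big((\frac{L\Delta}T)^{\frac12}+(\frac{L\Delta\sigma^2}T)^{\frac14}\big)$&--\\
Jiang et al.\ \cite{jiang26}$^{\,\rm c}$&$0$&finite variance&
$(\Delta+L+\sigma)T^{-\frac14}$&$(\Delta+\bar L+\sigma)T^{-\frac13}$\\
\midrule
{\sf AuPG} [this paper]&any&finite variance&
$(\frac{L\Delta}T)^{\frac12}+(\frac{L\Delta\sigma^2}T)^{\frac14}$&
$(\frac{\bar L\Delta}T)^{\frac12}+(\frac{\bar L\Delta\sigma}T)^{\frac13}$\\
\bottomrule
\end{tabular}

\smallskip
$^{\rm a}$Requires every sample loss to be smooth.
$^{\rm b}$Requires ranges for the parameters; high probability.\\
$^{\rm c}$Also gives $(\Delta+L)T^{-1/2}$ when $\sigma=0$.
\end{table}

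\section{Related Work}

\paragraph{Proximal Methods and Variance Reduction.}
Xu, Jin and Yang \cite{xu} bound $\RR$ for nonconvex regularizers when the
constants are known. Like them, we use the subgradient supplied by the proximal
step. Our recursive estimator is that of {\sf SARAH} and {\sf SPIDER}
\cite{sarah,spider}. Lan, Li and Xu \cite{lan} estimate curvature from function
values over compact convex sets, with noise-dependent batches.

\paragraph{Adaptive Stepsizes.}
For $h\equiv0$, adaptive variance reduction is developed in
\cite{stormplus,metastorm,adaspider,jiang24}. The closest recent result is due
to Jiang et al.\ \cite{jiang26}. One output attains the exponents $1/4$, $1/3$
and $1/2$ in the smooth, mean-squared smooth and noiseless cases, without
logarithms or bounded gradients. Its coefficients are sums of problem constants
(Table~\ref{tab}), which can exceed those in \eqref{eq:tuned} by an arbitrary
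factor, and the authors list better parameter dependence as future work. Marumo
and Takeda \cite{marumo} also obtain optimal exponents without tuning. They
recover the optimal coefficients when the constants are approximately known.

\paragraph{Parameter Search.}
Attia and Koren \cite{attia} and Khaled and Jin \cite{khaled} match tuned SGD up
to logarithmic factors by searching within given ranges. Zhao et al.\
\cite{zhao} remove the need to supply the ranges. Raising and lowering a
curvature estimate is classical \cite{nesterov}. Stochastic versions rely on
noisy descent tests \cite{paquette,xie}, and batch sizes can be adapted by
comparing noise with the gradient estimate \cite{byrd}.

\paragraph{Heavy-Tailed Noise and Lower Bounds.}
With a finite $p$th moment, the optimal complexity is of order
$\eps^{-(3p-2)/(p-1)}$ \cite{zhang-heavy,hubler,liuzhou}. Without knowledge of
$p$, normalized methods achieve $\eps^{-2p/(p-1)}$
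\cite{hubler,liuzhou,fradin}. Fradin et al.\ \cite{fradin} determine the
heavy-tailed complexity of zero-respecting algorithms under mean-squared
smoothness.

\paragraph{Notation.}
Norms are Euclidean. We write $G_k(x)$ for the average of $k$ fresh stochastic
gradients at $x$. Every sample is independent of the past and is evaluated at
one or two points. Each evaluation is counted. The symbol $C$ denotes a
universal constant and $C_p$ a constant depending only on $p$. Both may change
between lines.

\section{The Proposed Algorithms}

Two assumptions are in force throughout.

\begin{assumption}\label{ass:prox}
(Exact proximal computations) The function $h$ is proper and lower
semicontinuous. For all $M>0$ and $v\in\mathbb R^n$, we can compute a measurably
selected point of
$\Prox_{h/M}(v):=\arg\min_x\{h(x)+\frac M2\|x-v\|^2\}$.
\end{assumption}

\begin{assumption}\label{ass:smooth}
(Smoothness and initial gap) The gradient $\nabla f$ is $L$-Lipschitz on
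$\mathbb R^n$, and the initial point $\xin\in\dom h$ satisfies
$F(\xin)-\inf F\le\Delta$. Here $0<L,\Delta<\infty$.
\end{assumption}

\subsection{Epochs and Phases}

Both of our methods are built from \emph{phases}, and a phase is a sequence of
\emph{epochs}. A phase has a threshold $\eps>0$, an inverse stepsize $M>0$, an
integer batch size $K\ge1$, and a mode $\gamma\in\{1,2\}$. Put
\[
B:=K^\gamma,\qquad q:=B/K.
\]
An epoch is one mini-batch step in mode $1$, and $K$ variance-reduced steps in
mode $2$.

\begin{algorithm}[ht]
\caption{One epoch, started at $y\in\dom h$.}\label{alg:epoch}
\small
\begin{enumerate}
\item Set $x_0=y$ and $g_0=G_B(y)$.
\item For $i=0,\dots,q-1$:
\begin{enumerate}
\item Compute $x_i^+\in\Prox_{h/M}(x_i-g_i/M)$. Set $d_i=x_i^+-x_i$ and
$w_i=\max\{\eps,M\|d_i\|\}$. Call step $i$ \emph{short} if $M\|d_i\|\le\eps$,
and \emph{long} otherwise.
\item If the step is long, set $x_{i+1}=x_i^+$ with probability $\eps^2/w_i^2$.
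In all other cases set $x_{i+1}=x_i$.
\item If $i<q-1$, draw $K$ fresh samples and set
$g_{i+1}=g_i+\frac1K\sum_{j=1}^K[\nabla f(x_{i+1};\xi_j)-\nabla f(x_i;\xi_j)]$.
\end{enumerate}
\item Draw independent uniform variables $I\in\{0,\dots,q-1\}$ and $s\in[0,1]$.
Set $g=g_I$, $w=w_I$, $u=-g_I-Md_I$.
\item If step $I$ is short, set $z=x_I^+$. Otherwise set $z=x_I+sd_I$. Draw
$\hat g=G_B(z)$.
\item Set the \emph{score} $Y=1$ if step $I$ is short, and $Y=\|\hat g-g\|/w$
otherwise. The epoch ends at $x_q$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[ht]
\caption{{\sf Phase}$(\eps,M,K,\gamma)$, with audit size $m$.}\label{alg:phase}
\small
\begin{enumerate}
\item Run epochs, the first from $\xin$ and each later one from the previous
endpoint. Denote their scores by $Y_1,Y_2,\dots$, and stop after epoch
$\tau:=\min\{k\ge1:Y_1+\dots+Y_k\ge k/4\}$.
\item Select epoch $k\le\tau$ with probability $Y_k/(Y_1+\dots+Y_\tau)$. Below,
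$y,g_0,I,g,w,u,z,Y$ refer to this epoch.
\item (Audit) Draw $\bar g_y=G_m(y)$ and $\bar g_z=G_m(z)$. Set
$\hat a=\|\bar g_z-\bar g_y-(g-g_0)\|/w$.
\item If step $I$ is short and $\|\bar g_z+u\|\le2\eps$, return {\sf success}
and record the point $z$ with value $\|\bar g_z+u\|$.\\
Otherwise return {\sf drift} if $\hat a\ge Y/2$, and {\sf noise} if
$\hat a<Y/2$.
\end{enumerate}
\end{algorithm}

\paragraph{Design and Motivation of Algorithms~\ref{alg:epoch} and~\ref{alg:phase}.}
A long step predicts a decrease of order $w_i^2/M$. Taking it with probability
$\eps^2/w_i^2$ gives every long step the same predicted decrease, of order
$\eps^2/M$, in expectation. This plays the role of normalization and needs no
property of $h$. The score checks the prediction at a random point of the step.
While the average score stays below $1/4$, the objective falls at a fixed
expected rate, so the phase must end. Sampling in proportion to the score then
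finds an epoch responsible for the stop.

\subsection{{\sf AuPG-FS} for Finite-Sum Settings}

Here a sample is a uniform index in $\{1,\dots,N\}$. We take
$K=\lceil\sqrt N\rceil$ and replace $G_B$ and $G_m$ by the full gradient. Given
a target $\eps$ and any $M_0>0$, {\sf AuPG-FS} runs
{\sf Phase}$(\eps/2,2^tM_0,K,2)$ for $t=0,1,\dots$. It returns the point
recorded at the first {\sf success}.

\subsection{{\sf AuPG} for Expectation Settings}

\begin{algorithm}[ht]
\caption{{\sf AuPG} for expectation settings.}\label{alg:main}
\small
\textbf{Input:} $\xin\in\dom h$, a budget $T\ge200$, and any $M_0>0$.

\textbf{Initialize:} Let $\ell=\lceil2\log_2T\rceil$ and
$m=\lfloor T/(10\ell)\rfloor$. Compute $z_0\in\Prox_h(\xin)$ and
$u_0=\xin-z_0$. Record $z_0$ with value $\eps_0=\|G_m(z_0)+u_0\|$. If
$\eps_0=0$, return $z_0$.

For each $\gamma\in\{1,2\}$, start from $M_0$ and $K_0=1$, and for
$t=0,\dots,\ell-1$:
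\begin{enumerate}
\item Set $\eps_t=2^{-t}\eps_0\sqrt{M_tK_t/M_0}$ and run
{\sf Phase}$(\eps_t,M_t,K_t,\gamma)$.
\item Set $M_{t+1}=8M_t$ after {\sf drift}, and $M_{t+1}=\max\{M_t/2,M_0\}$
otherwise.
\item Set $K_{t+1}=8K_t$ after {\sf noise}, and $K_{t+1}=\max\{K_t/2,1\}$
otherwise.
\end{enumerate}
Abandon a mode as soon as its epochs would exceed $T/4$ evaluations in total.

\textbf{Output:} a recorded point $\hat x$ with the smallest recorded value.
\end{algorithm}

\paragraph{Design and Motivation of Algorithm~\ref{alg:main}.}
The main cost of phase $t$ is proportional to $\Delta M_tK_t/\eps_t^2$. The
choice of $\eps_t$ makes this quantity grow by exactly a factor of four in each
phase, so the last phases dominate the total. A parameter that is not blamed is
halved. This undoes false alarms, which could otherwise inflate $M_t$ or $K_t$
by a power of $\log T$.

\paragraph{Relationship to Existing Methods and Main Novelty.}
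Evaluating a gradient at a random point of a step to estimate a function
difference comes from nonsmooth optimization \cite{zhang-goldstein,o2nc}.
Selecting an output with fresh samples goes back to \cite{ghadimi}, and
\cite{jiang26} uses it to combine methods for different oracle conditions. The
ingredients that we believe to be new are the stopping rule for randomly
accepted proximal steps, the score-weighted audit, and the update with exactly
geometric cost.

\section{Oracle Complexity for {\sf AuPG-FS}}\label{sec:fs}

\begin{assumption}\label{ass:ms}
(Mean-squared smoothness) For some $\bar L>0$ and all $x,y$,
$\E\|\nabla f(x;\xi)-\nabla f(y;\xi)\|^2\le\bar L^2\|x-y\|^2$.
\end{assumption}

By Jensen's inequality, this makes $\nabla f$ $\bar L$-Lipschitz. We write
\[
L_1:=L,\qquad L_2:=\bar L,\qquad \Lambda_\gamma:=L_\gamma+M_0,\qquad
\kappa_\gamma:=\Lambda_\gamma/M_0 .
\]

\begin{theorem}\label{thm:fs}
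(Proof in Appendix~\ref{app:fs}) Under Assumptions~\ref{ass:prox},
\ref{ass:smooth} and~\ref{ass:ms}, {\sf AuPG-FS} stops almost surely, and its
output satisfies $\RR(\hat x)\le\eps$. The expected number of
component-gradient evaluations is at most
\[
C\big(\kappa_2^2N+\sqrt N\Lambda_2\Delta\,\eps^{-2}\big).
\]
\end{theorem}

\begin{remark}\normalfont
If $M_0\le\bar L$, the second term matches the lower bound in
\cite{spider,page}. Any nonzero secant slope
$\|\nabla f(x)-\nabla f(y)\|/\|x-y\|$ is such an $M_0$. The finite-sum theorem
of \cite{yuan} additionally assumes bounded sublevel sets, separate lower bounds
on $f$ and $h$, and a common smoothness constant for the components. It bounds
the expected residual at a fixed cost, whereas Theorem~\ref{thm:fs} takes
$\eps$ as input and bounds the expected cost of certifying it.
\end{remark}

\section{Oracle Complexity for {\sf AuPG}}\label{sec:exp}

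\begin{assumption}\label{ass:noise}
(Unbiased gradients with a finite moment) For some $p\in(1,2]$ and
$\sigma\ge0$, and for all $x$, we have $\E\nabla f(x;\xi)=\nabla f(x)$ and
$\E\|\nabla f(x;\xi)-\nabla f(x)\|^p\le\sigma^p$.
\end{assumption}

\paragraph{Notation and constants.}
Let $r:=p/(p-1)\ge2$ and $R_0:=\|\nabla f(z_0)+u_0\|$. If $h\equiv0$, then
$R_0=\|\nabla f(\xin)\|\le\sqrt{2L\Delta}$. Define
\[
\Phi_\gamma(\Lambda):=\Big(\frac{\Lambda\Delta}{T}\Big)^{1/2}
+\Big(\frac{\Lambda\Delta\,\sigma^{r/\gamma}}{T}\Big)^{1/(2+r/\gamma)} .
\]
For $p=2$, the second term is $(\Lambda\Delta\sigma^2/T)^{1/4}$ when $\gamma=1$
and $(\Lambda\Delta\sigma/T)^{1/3}$ when $\gamma=2$.

\begin{theorem}\label{thm:main}
(Main theorem, proof in Appendix~\ref{app:main}) Under
Assumptions~\ref{ass:prox}, \ref{ass:smooth} and~\ref{ass:noise}, for all
$T\ge200$ and $M_0>0$, {\sf AuPG} uses at most $T$ stochastic-gradient
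evaluations and
\begin{equation}\label{eq:rate}
\E\RR(\hat x)\le C_p\Big[\Phi_\gamma(\Lambda_\gamma)
+\frac{\kappa_\gamma\ell\,\sigma}{T^{1/r}}
+\frac{\kappa_\gamma^2\ell R_0}{T}\Big]
\end{equation}
holds with $\gamma=1$. If Assumption~\ref{ass:ms} also holds, the same output
satisfies \eqref{eq:rate} with $\gamma=2$.
\end{theorem}

The input $M_0$ can be eliminated by letting it decrease with $T$.

\begin{corollary}\label{cor:free}
(Proof in Appendix~\ref{app:cor}) In Theorem~\ref{thm:main}, take $M_0=1/\ell$.
Let $\gamma=1$, or let $\gamma=2$ and $p>4/3$. There is a $T_0$, depending only
on $p,L_\gamma,\Delta,\sigma,R_0$, such that
\[
\E\RR(\hat x)\le C_p\,\Phi_\gamma(L_\gamma)\qquad\text{for all }T\ge T_0 .
\]
For $p=2$, the choice $M_0=T^{-1/8}$ gives the same conclusion with $T_0$
polynomial in $L_\gamma,1/L_\gamma,1/\Delta,\sigma,R_0$.
\end{corollary}

\begin{remark}[Optimality]\normalfont
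For small $\eps$, the corollary gives the complexity
\[
C_p\frac{L_\gamma\Delta}{\eps^2}\Big(1+\Big(\frac\sigma\eps\Big)^{r/\gamma}\Big).
\]
For $p=2$, this matches the lower bounds of \cite{arjevani}, which hold for
$h\equiv0$ and for methods that know all parameters. For $p<2$, it matches the
lower bounds of \cite{zhang-heavy,liuzhou} when $\gamma=1$ and of \cite{fradin}
when $\gamma=2$, within the algorithm classes considered there.
\end{remark}

\begin{remark}[Comparison with {\sf ALFPG}]\normalfont
In \cite{yuan}, stochastic gradients are bounded by some $\widehat G$, so we may
take $p=2$ and $\sigma\le\widehat G$. With $M_0=1$, \eqref{eq:rate} gives
$\OO(T^{-1/2}+\sigma^{1/2}T^{-1/4})$ under the assumptions for
{\sf ALFPG-MVR1}, and $\OO(T^{-1/2}+\sigma^{1/3}T^{-1/3})$ under those for
{\sf ALFPG-MVR2}. The constants are independent of $T$ and $\sigma$. These are
the rates of \cite{yuan} with every logarithm removed. The budget need not be
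known either: run $T=2^8,2^9,\dots$ in turn, charge each run its full budget,
and keep the last completed output.
\end{remark}

\section{Conclusions}

For stochastic composite nonconvex optimization, not knowing the smoothness
constant, the initial gap or the noise level costs only a constant factor in
the leading terms of the oracle complexity. The same is true of the tail index,
provided that $p>4/3$ in the mean-squared smooth case.

The result has limits. The remainder in \eqref{eq:rate} contains $\log T$ and
powers of $\kappa_\gamma$, so we do not claim optimality for small budgets, or
for $\gamma=2$ with $p\le4/3$. Unlike {\sf ALFPG}, our methods use restarts,
tests and growing batches, and they have no diagonal scaling or extrapolation.
The numerical constants in the proofs are large, and we make no claim about
practical performance.

\begin{thebibliography}{99}\small
\bibitem{arjevani} Y.~Arjevani, Y.~Carmon, J.~Duchi, D.~Foster, N.~Srebro,
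B.~Woodworth. Lower bounds for non-convex stochastic optimization.
\emph{Math.\ Program.}, 2023.
\bibitem{attia} A.~Attia, T.~Koren. How free is parameter-free stochastic
optimization? \emph{ICML}, 2024.
\bibitem{byrd} R.~Byrd, G.~Chin, J.~Nocedal, Y.~Wu. Sample size selection in
optimization methods for machine learning. \emph{Math.\ Program.}, 2012.
\bibitem{o2nc} A.~Cutkosky, H.~Mehta, F.~Orabona. Optimal stochastic non-smooth
non-convex optimization through online-to-non-convex conversion. \emph{ICML},
2023.
\bibitem{spider} C.~Fang, C.~J.~Li, Z.~Lin, T.~Zhang. SPIDER: Near-optimal
non-convex optimization via stochastic path-integrated differential estimator.
\emph{NeurIPS}, 2018.
\bibitem{fradin} A.~Fradin, A.~Sadiev, L.~Condat, P.~Richt\'arik. Tight lower
bounds and optimal algorithms for stochastic nonconvex optimization with
heavy-tailed noise. arXiv:2512.18713, 2025.
\bibitem{ghadimi} S.~Ghadimi, G.~Lan. Stochastic first- and zeroth-order methods
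for nonconvex stochastic programming. \emph{SIAM J.\ Optim.}, 2013.
\bibitem{hubler} F.~H\"ubler, I.~Fatkhullin, N.~He. From gradient clipping to
normalization for heavy tailed SGD. \emph{AISTATS}, 2025.
\bibitem{jiang26} W.~Jiang, Y.~Wang, S.~Yang, L.~Zhang, Z.~Li. Adaptive variance
reduction across smoothness and noise conditions. arXiv:2610.13799, 2026.
\bibitem{jiang24} W.~Jiang, S.~Yang, Y.~Wang, L.~Zhang. Adaptive variance
reduction for stochastic optimization under weaker assumptions.
arXiv:2406.01959, 2024.
\bibitem{adaspider} A.~Kavis, S.~Skoulakis, K.~Antonakopoulos, L.~Dadi,
V.~Cevher. Adaptive stochastic variance reduction for non-convex finite-sum
minimization. \emph{NeurIPS}, 2022.
\bibitem{khaled} A.~Khaled, C.~Jin. Tuning-free stochastic optimization.
\emph{ICML}, 2024.
\bibitem{lan} G.~Lan, T.~Li, Y.~Xu. Projected gradient methods for nonconvex and
stochastic optimization: new complexities and auto-conditioned stepsizes.
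Preprint, 2024.
\bibitem{stormplus} K.~Levy, A.~Kavis, V.~Cevher. STORM+: Fully adaptive SGD
with recursive momentum for nonconvex optimization. \emph{NeurIPS}, 2021.
\bibitem{page} Z.~Li, H.~Bao, X.~Zhang, P.~Richt\'arik. PAGE: A simple and
optimal probabilistic gradient estimator for nonconvex optimization.
\emph{ICML}, 2021.
\bibitem{metastorm} Z.~Liu, T.~D.~Nguyen, T.~H.~Nguyen, A.~Ene, H.~L.~Nguyen.
META-STORM: Generalized fully-adaptive variance reduced SGD for unbounded
functions. arXiv:2209.14853, 2022.
\bibitem{liuzhou} Z.~Liu, Z.~Zhou. Nonconvex stochastic optimization under
heavy-tailed noises: Optimal convergence without gradient clipping.
\emph{ICLR}, 2025.
\bibitem{marumo} N.~Marumo, A.~Takeda. A general recipe for parameter-free
nonconvex optimization via higher-order regularization. arXiv:2605.30891, 2026.
\bibitem{nesterov} Y.~Nesterov. Gradient methods for minimizing composite
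functions. \emph{Math.\ Program.}, 2013.
\bibitem{sarah} L.~Nguyen, J.~Liu, K.~Scheinberg, M.~Tak\'a\v c. SARAH: A novel
method for machine learning problems using stochastic recursive gradient.
\emph{ICML}, 2017.
\bibitem{paquette} C.~Paquette, K.~Scheinberg. A stochastic line search method
with expected complexity analysis. \emph{SIAM J.\ Optim.}, 2020.
\bibitem{vbe} B.~von Bahr, C.-G.~Esseen. Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$. \emph{Ann.\ Math.\
Statist.}, 1965.
\bibitem{xie} M.~Xie. An adaptive proximal framework for stochastic weakly
convex optimization. arXiv:2606.17285, 2026.
\bibitem{xu} Y.~Xu, R.~Jin, T.~Yang. Non-asymptotic analysis of stochastic
methods for non-smooth non-convex regularized problems. \emph{NeurIPS}, 2019.
\bibitem{yuan} G.~Yuan. Adaptive Lipschitz-free proximal gradient methods for
stochastic composite nonconvex optimization. arXiv:2502.21099.
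\bibitem{zhang-heavy} J.~Zhang, S.~P.~Karimireddy, A.~Veit, S.~Kim, S.~Reddi,
S.~Kumar, S.~Sra. Why are adaptive methods good for attention models?
\emph{NeurIPS}, 2020.
\bibitem{zhang-goldstein} J.~Zhang, H.~Lin, S.~Jegelka, S.~Sra, A.~Jadbabaie.
Complexity of finding stationary points of nonconvex nonsmooth functions.
\emph{ICML}, 2020.
\bibitem{zhao} Y.~Zhao, Y.-H.~Yan, A.~Attia, T.~Koren, L.~Zhang, P.~Zhao.
Towards fully parameter-free stochastic optimization: Grid search with
self-bounding analysis. arXiv:2604.16888, 2026.
\end{thebibliography}

\appendix
\section*{Appendix}
Appendix~\ref{app:prelim} collects the probabilistic tools.
Appendix~\ref{app:phase} analyzes one phase and proves Theorem~\ref{thm:fs}.
Appendix~\ref{app:exp} proves the results of Section~\ref{sec:exp}.

\section{Technical Preliminaries and Relevant Lemmas}\label{app:prelim}

\subsection{Technical Preliminaries}

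For real martingale differences $D_j$ and $p\in(1,2]$, the von Bahr--Esseen
inequality \cite{vbe} states that
\begin{equation}\label{eq:vbe}
\E\Big|\sum_{j\le k}D_j\Big|^p\le2\sum_{j\le k}\E|D_j|^p .
\end{equation}
It extends to vectors with the same constant. Indeed, apply it to
$\langle\zeta,D_j\rangle$ and integrate over an independent standard Gaussian
vector $\zeta$, using that $\E|\langle\zeta,v\rangle|^p$ is a fixed multiple of
$\|v\|^p$. Hence Assumption~\ref{ass:noise} gives
\begin{equation}\label{eq:batch}
\big(\E\|G_k(x)-\nabla f(x)\|^p\big)^{1/p}\le\sigma_k:=2\sigma k^{-1/r}.
\end{equation}
Since samples are fresh, this also holds conditionally on the past at
adaptively chosen points.

\subsection{Relevant Lemmas}

\begin{lemma}\label{lem:max}
Let $p\in(1,2]$ and $r=p/(p-1)$. Let $X_k\ge0$ be adapted to $(\mathcal F_k)$,
with $\E[X_k^p\mid\mathcal F_{k-1}]\le v^p$ for all $k\ge1$. Then:
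\begin{enumerate}[label=(\alph*)]
\item $\E\sup_{k\ge1}\frac1k\sum_{j\le k}X_j\le9r^2v$.
\item $\E X_\theta\le v\,(\E\theta)^{1/p}$ for every bounded stopping time
$\theta\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (a).} Let $D_j=X_j-\E[X_j\mid\mathcal F_{j-1}]$ and
$S_k=\sum_{j\le k}D_j/j$. We have $\E|D_j|^p\le(2v)^p$ and $\sum_jj^{-p}\le r$.
By \eqref{eq:vbe}, $(\E|S_k|^p)^{1/p}\le(2r)^{1/p}\,2v\le4rv$. Doob's $L^p$
inequality then gives $\E\sup_k|S_k|\le4r^2v$. Summation by parts gives
$\sum_{j\le k}D_j=kS_k-\sum_{j<k}S_j$. Since
$\E[X_j\mid\mathcal F_{j-1}]\le v$, every average of the $X_j$ is at most
$v+2\sup_k|S_k|$.

\textbf{Part (b).} We have
$\E X_\theta^p\le\sum_k\E[X_k^p\one_{\{\theta\ge k\}}]\le v^p\E\theta$, because
$\{\theta\ge k\}\in\mathcal F_{k-1}$. Now apply Jensen's inequality.
\end{proof}

\section{Proofs for Section~\ref{sec:fs}}\label{app:phase}

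\subsection{Overview of the proof strategy}

The core estimate bounds the expected change of $F$ in an epoch by
$(q\eps^2/M)(\E Y-\frac12)$. We then proceed in three steps.
\begin{enumerate}[label=(\roman*)]
\item The stopping rule and the lower bound on $F$ control the cost of a phase
for all $M$ and $K$.
\item A maximal inequality shows that {\sf drift} is unlikely when $M$ is large,
whatever $K$ is. Likewise, {\sf noise} is unlikely when $K$ is large, whatever
$M$ is.
\item For finite sums, doubling $M$ produces a geometric series of costs.
\end{enumerate}

\subsection{Initial Theoretical Analysis}

The three lemmas below serve both settings. Fix $\eps,M,K,\gamma$. We assume
Assumptions~\ref{ass:prox} and~\ref{ass:smooth}, and also
Assumption~\ref{ass:ms} when $\gamma=2$. Assumption~\ref{ass:noise} is used only
through unbiasedness and through \eqref{eq:batch} for $G_B$ and $G_m$. In the
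finite-sum setting $G_B$ and $G_m$ are exact, so the lemmas apply with $p=2$ and
$\sigma=0$.

For an epoch started at $y$, define its \emph{drift} and \emph{noise} by
\[
a:=\frac{\|\nabla f(z)-\nabla f(y)-(g-g_0)\|}{w},\qquad
\nu:=\frac{\|g_0-\nabla f(y)\|+\|\hat g-\nabla f(z)\|}{\eps}.
\]
Put $\alpha:=2L_\gamma/M$ and $\beta:=4\sigma B^{-1/r}/\eps$.

\begin{lemma}[One epoch]\label{lem:epoch}
For every $y\in\dom h$, an epoch uses at most $4B$ evaluations, and:
\begin{enumerate}[label=(\alph*)]
\item If step $I$ is short, then $u\in\partial h(z)$ and $\|u+g\|\le\eps$. If it
is long, then $Y\le a+\nu$.
\item $\E a^2\le\alpha^2$ and $\E\nu^p\le\beta^p$.
\item $\E F(x_q)-F(y)\le\dfrac{q\eps^2}{M}\Big(\E Y-\dfrac12\Big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of evaluations is at most $2B+2K(q-1)\le4B$. For finite sums this
uses $N\le K^2=B$.

\textbf{Part (a).} Optimality of the proximal step gives
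$-g_i-Md_i\in\partial h(x_i^+)$. This proves the claims for a short step. For a
long step, use $w\ge\eps$ and the identity
\[
\hat g-g=[\nabla f(z)-\nabla f(y)-(g-g_0)]+[\hat g-\nabla f(z)]
+[\nabla f(y)-g_0].
\]

\textbf{Part (b).} The bound on $\nu$ follows from \eqref{eq:batch} and
Minkowski's inequality. Let
$\delta_i:=\nabla f(x_i)-\nabla f(y)-(g_i-g_0)$. Since
$\|z-x_I\|\le\|d_I\|\le w/M$, we have
\begin{equation}\label{eq:a}
a\le L_\gamma/M+\|\delta_I\|/\eps .
\end{equation}
If $\gamma=1$, then $I=0$ and $\delta_0=0$. Let $\gamma=2$. Given $x_i$ and
$g_i$, the expectation of $\|x_{i+1}-x_i\|^2$ is $0$ for a short step and
$(\eps^2/w_i^2)\|d_i\|^2=\eps^2/M^2$ for a long one. The batch defining
$g_{i+1}$ is drawn after $x_{i+1}$ is chosen. Therefore $(\delta_i)$ is a
martingale, and Assumption~\ref{ass:ms} gives
\[
\E\|\delta_i\|^2\le\frac{\bar L^2}{K}\sum_{j<i}\E\|x_{j+1}-x_j\|^2
\le\frac{\bar L^2\eps^2}{M^2}\qquad(0\le i<q=K).
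\]
The index $I$ is independent of the trajectory, so \eqref{eq:a} and Minkowski's
inequality give $\E a^2\le\alpha^2$.

\textbf{Part (c).} Put $\bar Y_i:=1$ for a short step, and
$\bar Y_i:=w_i^{-1}\int_0^1\|\nabla f(x_i+sd_i)-g_i\|\,ds$ for a long step.
Comparing $x_i^+$ with $x_i$ in the proximal subproblem gives
\[
h(x_i^+)-h(x_i)\le-\langle g_i,d_i\rangle-\tfrac M2\|d_i\|^2 .
\]
Add $f(x_i^+)-f(x_i)=\int_0^1\langle\nabla f(x_i+sd_i),d_i\rangle\,ds$. For a
long step we have $\|d_i\|=w_i/M$, and hence
\[
F(x_i^+)-F(x_i)\le\frac{w_i^2}{M}\Big(\bar Y_i-\frac12\Big).
\]
The step is taken with probability $\eps^2/w_i^2$, so
\begin{equation}\label{eq:step}
\E[F(x_{i+1})\mid x_i,g_i]-F(x_i)\le\frac{\eps^2}M\Big(\bar Y_i-\frac12\Big).
\end{equation}
For a short step the left side is zero, and \eqref{eq:step} still holds. Since
$\hat g$ is conditionally unbiased for $\nabla f(z)$, Jensen's inequality gives
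$\sum_{i<q}\E\bar Y_i\le q\,\E Y$. This is finite by parts (a) and (b). As $F$
is bounded below, \eqref{eq:step} shows inductively that each $F(x_i)$ is
integrable. Summing \eqref{eq:step} proves the claim.
\end{proof}

For the next two proofs, continue the epochs of a phase beyond $\tau$. Let
$\mathcal F_k$ be generated by the first $k$ epochs. Let $y_k,Y_k,a_k,\nu_k$ be
the starting point, score, drift and noise of epoch $k$.
Lemma~\ref{lem:epoch} applies to epoch $k$ conditionally on $\mathcal F_{k-1}$.

\begin{lemma}[Cost of a phase]\label{lem:cost}
The time $\tau$ is almost surely finite. The expected number of evaluations used
by the epochs of a phase is at most
\[
C_p\Big[\frac{MK\Delta}{\eps^2}+B\Big(1+\frac{L_\gamma^2}{M^2}\Big)
+\Big(\frac\sigma\eps\Big)^r\Big].
\]
\end{lemma}

\begin{proof}
Fix $j\ge1$. Let $\theta=\min\{\tau,j\}$ and $\mu=\E\theta$. Since
$\{\theta\ge k\}\in\mathcal F_{k-1}$, Lemma~\ref{lem:epoch}(c) gives
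\[
-\Delta\le\E F(y_{\theta+1})-F(\xin)
\le\frac{q\eps^2}{M}\,\E\sum_{k\le\theta}\Big(Y_k-\frac12\Big).
\]
The phase did not stop before $\theta$, so $\sum_{k<\theta}Y_k\le\theta/4$. Also,
$Y_\theta\le1+a_\theta+\nu_\theta$ by Lemma~\ref{lem:epoch}(a). Apply
Lemma~\ref{lem:max}(b) to $(a_k)$ with exponent $2$ and to $(\nu_k)$ with
exponent $p$. We obtain
\[
\frac\mu4\le\frac{M\Delta}{q\eps^2}+1+\alpha\mu^{1/2}+\beta\mu^{1/p}.
\]
One of the four terms on the right is at least $\mu/16$. Therefore
\[
\mu\le\frac{16M\Delta}{q\eps^2}+16+(16\alpha)^2+(16\beta)^r .
\]
Letting $j\to\infty$ gives the same bound for $\E\tau$. Multiply by $4B$, and use
$B/q=K$ and $B\beta^r=(4\sigma/\eps)^r$.
\end{proof}

\begin{lemma}[Reliability of the audit]\label{lem:audit}
The result of a phase satisfies
\[
\PP({\sf drift})\le\frac{576L_\gamma}{M}+\frac{16\sigma_m}{\eps},\qquad
\PP({\sf noise})\le\frac{288r^2\sigma}{B^{1/r}\eps}+\frac{16\sigma_m}{\eps}.
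\]
\end{lemma}

\begin{proof}
Consider the selected epoch, and let
$e:=(\|\bar g_y-\nabla f(y)\|+\|\bar g_z-\nabla f(z)\|)/\eps$. Since $w\ge\eps$,
we have $|\hat a-a|\le e$. By \eqref{eq:batch}, the expectation of $e$, given
the epochs and the selection, is at most $\eta:=2\sigma_m/\eps$.

\textbf{Consequences of each result.} Unless the result is {\sf success}, we
claim that
\begin{equation}\label{eq:split}
Y\le\hat a+\nu+e .
\end{equation}
If step $I$ is long, this follows from $Y\le a+\nu$. If it is short, then $Y=1$,
$w=\eps$, $\|\bar g_z+u\|>2\eps$ and $\|u+g\|\le\eps$. Hence
\[
\eps<\|\bar g_z-g\|\le\eps\hat a+\|\bar g_y-g_0\|\le\eps(\hat a+\nu+e),
\]
which proves \eqref{eq:split}. Thus {\sf drift} implies $Y\le2\hat a\le2(a+e)$,
and {\sf noise} implies $Y\le2(\nu+e)$.

\textbf{Averaging over the selection.} Let $S=\sum_{k\le\tau}Y_k\ge\tau/4$.
Condition on the epochs and apply Markov's inequality to $a_k+e$. This gives
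\[
\PP({\sf drift}\mid\text{epochs})
\le\sum_{k\le\tau,\;Y_k>0}\frac{Y_k}{S}\cdot\frac{2(a_k+\eta)}{Y_k}
\le8\sup_{j\ge1}\frac1j\sum_{k\le j}a_k+8\eta .
\]
By Lemma~\ref{lem:max}(a) with exponent $2$, the expectation of the right side
is at most $288\alpha+8\eta$. The same argument with $\nu_k$ and exponent $p$
gives $\PP({\sf noise})\le72r^2\beta+8\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fs}}\label{app:fs}

\begin{proof}
Audits are exact and the threshold is $\eps/2$. By Lemma~\ref{lem:epoch}(a), a
{\sf success} certifies $\RR(z)\le\|\nabla f(z)+u\|\le\eps$. By
Lemma~\ref{lem:audit} with $\sigma=0$, the phase with $M_t=2^tM_0$ fails with
probability at most $576\bar L/M_t$.

Let $t_*$ be the first $t\ge0$ with $M_t\ge2^{12}\bar L$. Then
$M_{t_*}\le2^{13}\Lambda_2$ and $t_*\le13+\log_2\kappa_2$. Each phase with
$t\ge t_*$ fails with conditional probability at most $1/4$. Hence phase $t$ is
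run with probability at most $4^{-\max\{t-t_*,0\}}$, and the algorithm stops
almost surely.

We have $K\le2\sqrt N$ and $B\le4N$, and an audit costs $2N$. By
Lemma~\ref{lem:cost}, the expected total cost is at most
\[
C\sum_{t\ge0}4^{-\max\{t-t_*,0\}}
\Big(\frac{\sqrt NM_t\Delta}{\eps^2}+N+\frac{N\bar L^2}{M_t^2}\Big)
\le C\Big(\frac{\sqrt N\Lambda_2\Delta}{\eps^2}+(t_*+1)N+\kappa_2^2N\Big).
\]
Finally, $t_*+1\le C\kappa_2^2$.
\end{proof}

\section{Proofs for Section~\ref{sec:exp}}\label{app:exp}

\subsection{Overview of the proof strategy}

Let $Z$ be the smallest value recorded by {\sf AuPG}.
\begin{enumerate}[label=(\roman*)]
\item As long as the threshold exceeds a given $\eps$, the parameters $M_t$ and
$K_t$ exceed their ideal values by at most a constant factor in fourth moment.
\item The ratio $M_tK_t/\eps_t^2$ is deterministic and grows geometrically.
Together with (i), this bounds the expected cost of reaching $\eps$ and gives a
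tail bound for $Z$.
\item Integrating the tail and adding the audit error bounds $\E\RR(\hat x)$.
\end{enumerate}

\subsection{Analysis for {\sf AuPG}}

Fix a mode $\gamma$ whose assumptions hold, and drop the subscripts from
$\Lambda_\gamma$ and $\kappa_\gamma$. In this subsection, all probabilities and
expectations are conditional on $\eps_0>0$.

Consider the run of mode $\gamma$ with the cap $T/4$ removed. Its $\ell$ phases
end almost surely by Lemma~\ref{lem:cost}. The actual run agrees with it until
the cap is reached. We define $\eps_\ell$ by the same formula as the other
thresholds. Then
\begin{equation}\label{eq:price}
\frac{M_tK_t}{\eps_t^2}=c_t:=\frac{4^tM_0}{\eps_0^2}\qquad(0\le t\le\ell).
\end{equation}
The product $M_tK_t$ grows by a factor of at least $4$ after {\sf drift} or
{\sf noise}. It shrinks by a factor of at most $4$ after {\sf success}.
Consequently,
\begin{equation}\label{eq:threshold}
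\eps_{t+1}\ge\eps_t\ \text{ unless phase $t$ is a {\sf success}},\qquad
\eps_{t+1}\ge\eps_t/4\ \text{ always}.
\end{equation}

Fix a number $\eps$ with
\begin{equation}\label{eq:range}
2^{19}\sigma_m+\eps_0/T\le\eps<\eps_0 .
\end{equation}
Let $A_t$ be the event that $\eps_0,\dots,\eps_t$ all exceed $\eps$. It is
determined before phase $t$, and $A_{t+1}\subseteq A_t$. Define
\[
M_*:=2M_0+2^{25}L_\gamma,\qquad
K_*:=2+\Big(\frac{2^{24}r^2\sigma}{\eps}\Big)^{r/\gamma},\qquad
c_*:=\frac{2^7M_*K_*}{\eps^2}.
\]

\begin{lemma}[False alarms do not accumulate]\label{lem:moment}
For $0\le t\le\ell$:
\begin{enumerate}[label=(\alph*)]
\item $\E[M_t^4\one_{A_t}]\le2^{13}M_*^4$ and
$\E[K_t^4\one_{A_t}]\le2^{13}K_*^4$.
\item $\PP(A_t)\le\min\{1,(c_*/c_t)^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (a).} Condition on the history before phase $t$, and suppose that
$A_t$ holds. Then $16\sigma_m/\eps_t\le2^{-15}$ by \eqref{eq:range}.

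If $M_t\ge M_*$, Lemma~\ref{lem:audit} shows that {\sf drift} has probability at
most $2^{-14}$. Any other result gives $M_{t+1}=M_t/2$, because $M_t\ge2M_0$.
The conditional expectation of $M_{t+1}^4$ is therefore at most
\[
(2^{-4}+8^4\,2^{-14})M_t^4\le M_t^4/2 .
\]
If $M_t<M_*$, then $M_{t+1}\le8M_*$. Combining the two cases gives
\[
\E[M_{t+1}^4\one_{A_{t+1}}]\le\tfrac12\E[M_t^4\one_{A_t}]+2^{12}M_*^4 .
\]
Since $M_0\le M_*$, the first bound follows by induction.

If $K_t\ge K_*$, then $K_t\ge2$ and $K_t^{\gamma/r}\ge2^{24}r^2\sigma/\eps$. On
$A_t$, Lemma~\ref{lem:audit} shows that {\sf noise} has probability at most
$2^{-14}$. The same recursion then holds for $K_t$, with $K_*$ in place of
$M_*$.

\textbf{Part (b).} By Cauchy--Schwarz,
$\E[(M_tK_t)^2\one_{A_t}]\le2^{13}(M_*K_*)^2$. On $A_t$, \eqref{eq:price} gives
$M_tK_t>\eps^2c_t$. Now apply Markov's inequality.
\end{proof}

\begin{lemma}[Tail bound]\label{lem:tail}
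For every $\eps$ satisfying \eqref{eq:range},
\[
\PP(Z>8\eps)\le\frac{C_p}{T}\Big[\frac{\Lambda\Delta}{\eps^2}
+\frac{\Lambda\Delta\,\sigma^{r/\gamma}}{\eps^{2+r/\gamma}}
+\frac{\kappa^2\ell\,\sigma^r}{\eps^r}+\kappa^2\ell\Big].
\]
\end{lemma}

\begin{proof}
Let $W$ be the total number of evaluations in the epochs of those phases
$t<\ell$ for which $A_t$ holds.

\textbf{Reduction to two events.} Suppose that $W\le T/4$ and that $A_\ell$
fails. Let $t+1\le\ell$ be the first index with $\eps_{t+1}\le\eps$. Phases
$0,\dots,t$ are all counted in $W$, so the actual run completes them. By
\eqref{eq:threshold}, phase $t$ is a {\sf success} and $\eps_t\le4\eps$. It
records a value of at most $2\eps_t\le8\eps$. Hence
\begin{equation}\label{eq:two}
\PP(Z>8\eps)\le\frac{4\,\E W}{T}+\PP(A_\ell).
\end{equation}

\textbf{Bounding the term $\E W$.} We have $L_\gamma/M_t\le\kappa$. On $A_t$ we
also have $(\sigma/\eps_t)^r\le K_*^\gamma$. Apply Lemma~\ref{lem:cost}
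conditionally to each phase, and use \eqref{eq:price}:
\[
\E W\le C_p\sum_{t<\ell}\Big(\Delta\,c_t\,\PP(A_t)
+\kappa^2\E[K_t^\gamma\one_{A_t}]+K_*^\gamma\Big).
\]
Lemma~\ref{lem:moment}(a) and Jensen's inequality give
$\E[K_t^\gamma\one_{A_t}]\le CK_*^\gamma$. Since $c_{t+1}=4c_t$,
Lemma~\ref{lem:moment}(b) gives
\[
\sum_{t<\ell}c_t\,\PP(A_t)\le\sum_{t:\,c_t\le c_*}c_t
+\sum_{t:\,c_t>c_*}\frac{c_*^2}{c_t}\le\frac83\,c_* .
\]
Thus $\E W\le C_p(\Delta c_*+\kappa^2\ell K_*^\gamma)$.

\textbf{Bounding the term $\PP(A_\ell)$.} We have $4^\ell\ge T^4$,
$\eps_0/\eps\le T$ and $M_*\le2^{25}\Lambda$. Since $\min\{1,v^2\}\le v$ for
$v\ge0$, Lemma~\ref{lem:moment}(b) gives
\[
\PP(A_\ell)\le\frac{c_*}{c_\ell}
=\frac{2^7M_*K_*\eps_0^2}{4^\ell M_0\,\eps^2}\le\frac{C\kappa K_*}{T}
\le\frac{C\kappa^2\ell K_*^\gamma}{T}.
\]
Insert both estimates into \eqref{eq:two}. The claim follows from
$c_*\le C_p\Lambda\eps^{-2}(1+(\sigma/\eps)^{r/\gamma})$ and
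$K_*^\gamma\le C_p(1+(\sigma/\eps)^r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
\textbf{Counting evaluations.} For $T\ge200$ we have $10\ell\le T$. Hence
$m\ge1$ and $m\ge T/(20\ell)$, which gives
\begin{equation}\label{eq:sm}
\sigma_m\le C\sigma(\ell/T)^{1/r}.
\end{equation}
The epochs of the two modes use at most $T/2$ evaluations. Initialization and
audits use at most $(4\ell+1)m\le T/2$.

\textbf{Integrating the tail.} We always have $Z\le\eps_0$, so
\[
\E[Z\mid\eps_0]=8\int_0^{\eps_0/8}\PP(Z>8\eps\mid\eps_0)\,d\eps .
\]
Bound the integrand by $1$ for $\eps<2^{19}\sigma_m+\eps_0/T$, and use
Lemma~\ref{lem:tail} elsewhere. The minimum of $1$ and a sum of nonnegative
terms is at most the sum of their minima with $1$. The first three terms in the
lemma have the form $(b/\eps)^j$ with $j\ge2$, and
\[
\int_0^\infty\min\{1,(b/\eps)^j\}\,d\eps=\frac{j}{j-1}\,b\le2b .
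\]
The fourth term does not depend on $\eps$. Since
$1/T\le\min\{1,\kappa^2\ell/T\}$, we obtain
\[
\E[Z\mid\eps_0]\le C_p\Big[\Phi_\gamma(\Lambda)
+\sigma\Big(\frac{\kappa^2\ell}T\Big)^{1/r}+\sigma_m
+\eps_0\min\Big\{1,\frac{\kappa^2\ell}T\Big\}\Big].
\]
This is also true when $\eps_0=0$. By \eqref{eq:batch},
$\E\eps_0\le R_0+\sigma_m$. Using \eqref{eq:sm} and $r\ge2$, we conclude that
\begin{equation}\label{eq:EZ}
\E Z\le C_p\Big[\Phi_\gamma(\Lambda)+\frac{\kappa\ell\sigma}{T^{1/r}}
+\frac{\kappa^2\ell R_0}T\Big].
\end{equation}

\textbf{Bounding the composite residual.} Every recorded point $z$ comes with a
subgradient $u\in\partial h(z)$. For $z_0$, this is the optimality condition of
$\Prox_h(\xin)$. For the other points it is Lemma~\ref{lem:epoch}(a). Thus
$\RR(z)$ is at most the recorded value plus $\|G_m(z)-\nabla f(z)\|$, where
$G_m(z)$ is the estimate used in that value.

Over both modes, at most $2\ell+1$ estimates can enter a recorded value: the
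initial one, and $\bar g_z$ in each audit. Let $E_1,\dots,E_{2\ell+1}$ be their
errors, with $E_j=0$ if the $j$th estimate is never drawn. Each estimate uses
fresh samples, so $\E E_j^p\le\sigma_m^p$. This does not need
Assumption~\ref{ass:ms} in either mode. Therefore
\[
\E\RR(\hat x)\le\E Z+\E\max_jE_j\le\E Z+(2\ell+1)^{1/p}\sigma_m
\le\E Z+\frac{C\ell\sigma}{T^{1/r}},
\]
where the last step uses \eqref{eq:sm} and $1/p+1/r=1$. Combining this with
\eqref{eq:EZ} proves \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:free}}\label{app:cor}

\begin{proof}
Once $M_0\le L_\gamma$, we have
$\Phi_\gamma(\Lambda_\gamma)\le2\Phi_\gamma(L_\gamma)$ and
$\kappa_\gamma\le2L_\gamma/M_0$. For $M_0=1/\ell$, the last two terms in
\eqref{eq:rate} are then at most
\[
2L_\gamma\ell^2\sigma T^{-1/r}\qquad\text{and}\qquad4L_\gamma^2\ell^3R_0T^{-1}.
\]
The second is eventually below $(L_\gamma\Delta/T)^{1/2}$. The first is
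eventually at most the second term of $\Phi_\gamma(L_\gamma)$, provided that
$r<2+r/\gamma$. This condition always holds for $\gamma=1$. For $\gamma=2$ it
is equivalent to $p>4/3$.

For $p=2$ and $M_0=T^{-1/8}$, the two terms are at most
$2L_\gamma\ell\sigma T^{-3/8}$ and $4L_\gamma^2\ell R_0T^{-3/4}$. We have
$3/8>1/3>1/4$ and $3/4>1/2$, and $\sigma$ appears in $\Phi_\gamma$ with a power
smaller than one. Both comparisons, and the condition $M_0\le L_\gamma$,
therefore hold once $T$ exceeds a polynomial in
$L_\gamma,1/L_\gamma,1/\Delta,\sigma,R_0$.
\end{proof}

\end{document}
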